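# Quasilinear and fully nonlinear parabolic equations without the curse of dimensionality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the quasilinear parabolic equations associated with fully coupled forward–backward SDEs can be solved by a randomized algorithm at a cost polynomial in the dimension $d$ and the inverse accuracy $1/\varepsilon$. The time horizon is arbitrary, and no weak coupling or monotonicity is assumed. The hypotheses are uniform ellipticity and dimension-free bounds on derivatives of the data. The number of evaluations of the data can be made independent of $d$. For smoother data the total cost is $Cd^C\varepsilon^{-2-\beta}$, for any prescribed $\beta>0$, and the exponent $2$ is optimal. The same bounds hold for fully nonlinear equations with regular solutions. The proof combines a randomized Newton method with a dimension-free regularity theorem.

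## 1. Introduction

Consider on $[0,T]\times\mathbb R^d$ the equation
$$\partial_tu+\tfrac12a(x,u):D^2u+f(x,u,Du)=0,\qquad u(T,\cdot)=g.\tag{1}$$
For $a=\sigma\sigma^\top$ and $f(x,y,p)=\mu(x,y,\sigma^\top p)\cdot p+\ell(x,y,\sigma^\top p)$, its solution decouples the forward–backward system
$$dX=\mu(X,Y,Z)\,dt+\sigma(X,Y)\,dW,\qquad dY=-\ell(X,Y,Z)\,dt+Z\cdot dW,\qquad Y_T=g(X_T),\tag{2}$$
through $Y=u(t,X)$ and $Z=\sigma^\top Du(t,X)$. Delarue and Menozzi [1] gave a probabilistic algorithm for (1) and (2) on arbitrary horizons. It uses spatial grids, and its cost is exponential in $d$. We show that this exponential dependence can be removed.

### Previous results

For nonlinear equations on arbitrary horizons, polynomial cost bounds come from multilevel Picard (MLP) methods. They concern *semilinear* equations, where the diffusion does not depend on the solution.

- Hutzenthaler, Jentzen, Kruse, Nguyen and von Wurstemberger [2] obtain cost $Cd^C\varepsilon^{-2-\beta}$ for heat equations with gradient-independent nonlinearity.
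- Hutzenthaler, Jentzen and Kruse [3] allow gradient dependence. Neufeld, Nguyen and Wu [4] also allow a diffusion $\sigma(x)$, at cost $Cd^C\varepsilon^{-4-\beta}$. Both papers require the nonlinearity to be Lipschitz in the gradient for the maximum norm.
- Hutzenthaler and Nguyen [5] show that MLP suffers from the curse of dimensionality for a Bellman equation whose nonlinearity is Lipschitz for the Euclidean norm.

For coupled systems there are convergence results under weak coupling or monotonicity [6], and error estimates in terms of the residual of a trained network [7, 8]. For fully nonlinear equations there are convergent time discretizations [9], residual estimates [10], and branching representations whose integrability is verified for short times [11]. To my knowledge, no polynomial cost bound on arbitrary horizons was known for a general class in which the diffusion depends on the solution.

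### Conventions

Vectors carry the Euclidean norm, and $\|\cdot\|$ is the operator norm of a linear or multilinear map. The Hilbert–Schmidt and nuclear norms are $\|\cdot\|_2$ and $\|\cdot\|_1$. We write $\mathbb S^d$ for the symmetric matrices, $A:B=\operatorname{tr}(AB)$, and $D$ for the derivative in $x$.

Algorithms work in the real-number model. An *evaluation* returns the data and their first two derivatives at one point. The *cost* counts evaluations, elementary operations and scalar random numbers. The *error* is the root mean square error, and $0<\varepsilon<1/2$.

Constants $C$ depend only on the parameters $m,\lambda,L,R,T,\beta$ below. They never depend on $d$ or on the accuracy.

### Results

Let $m\ge5$. We say that $(a,f,g)\in\mathcal Q_m(\lambda,L)$ if the data are smooth, each derivative is bounded for bounded $(y,p)$ by a constant that may depend on $d$, and the following hold.

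- **(Q1)** $a\ge\lambda I$ and $\sum_i\|\partial_{x_i}a\|_2^2\le L^2$. Every derivative of $a-I$ of order $0,\dots,m$ along unit vectors in $(x,y)$ has nuclear norm at most $L$.
- **(Q2)** With $w=1+|y|+|p|$, we have $|f(x,y,0)|\le L(1+|y|)$, $|f_p|\le Lw$ and $|f_x|+|f_y|\le Lw^2$. The derivatives of $f$ of order $2,\dots,m$ have norm at most $Lw^L$.
- **(Q3)** $\|D^kg\|\le L$ for $0\le k\le m$.

Quadratic terms such as $|Du|^2$ are allowed. The matrix $a-I$ may have full rank and depend on all coordinates.

**Theorem 1 (quasilinear equations).** *Let $\lambda,L,T>0$ be arbitrary.*

*(a) For data in $\mathcal Q_5(\lambda,L)$ and any $(t,x)$, a randomized algorithm computes $(u,Du)(t,x)$ with error at most $\varepsilon$. It uses at most $C\varepsilon^{-184}$ evaluations and has cost at most $Cd^5\varepsilon^{-184}$.*

*(b) For every $\beta\in(0,1)$ there is $m=m(\beta)$ such that, for data in $\mathcal Q_m(\lambda,L)$, a randomized algorithm computes $u(t,x)$ with error at most $\varepsilon$ at cost at most $Cd^C\varepsilon^{-2-\beta}$.*

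Section 5 deduces that the paths of (2) can be simulated at polynomial cost, and explains why the exponent $2$ cannot be lowered.

Theorem 1 follows from two independent results. The first concerns
$$\partial_tu+\tfrac12\Delta u+G(x,u,Du,D^2u)=0,\qquad u(T,\cdot)=g.\tag{3}$$
Give $\mathcal J=\mathbb R\times\mathbb R^d\times\mathbb S^d$ the norm $\|v\|=\max(|y|,|p|,\|\Gamma\|)$, where $v=(y,p,\Gamma)$. Let $R\ge1$ and assume:

- **(F1)** On $\mathbb R^d\times\{\|v\|\le3R\}$, the function $G$ is $C^3$ and its derivatives of order $0,\dots,3$ have norm at most $L$. On the same set, $I+2G_\Gamma\ge\lambda I$ and $\sum_i\|\partial_{x_i}G_\Gamma\|_2^2\le L^2$.
- **(F2)** $u$ is a classical solution of (3), with $D^ku$ continuous and $\|D^ku\|\le R$ for $0\le k\le m$.

**Theorem 2 (fully nonlinear equations).** *Under (F1) and (F2), conclusion (a) holds for (3) if $m=5$, and conclusion (b) holds if $m=m(\beta)$. The horizon is arbitrary, and $G$ need not be convex.*

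**Theorem 3 (dimension-free regularity).** *For data in $\mathcal Q_m(\lambda,L)$, the solution of (1) satisfies $\|D^ku\|\le R$ for $0\le k\le m$, where $R$ depends only on $m,\lambda,L,T$.*

**Scope.** We need more smoothness than [2–4], and we need the nuclear-norm bound, so those results are not special cases of ours. For fully nonlinear equations, (F2) is a hypothesis on the solution; we derive it from the data only for short times (Section 5). The constants are large. These are complexity theorems, and no practical efficiency is claimed.

**Method.** Simulating one path of (2) requires polynomially many evaluations of the unknown $u$. Nesting such simulations inside a Picard iteration therefore has superpolynomial cost. We use Newton's method instead. One step turns accuracy $\eta$ into $\eta^{8/7}$ and multiplies the cost by $\eta^{-23}$. The product of these factors is polynomial in the final accuracy. The main difficulty is to make the factor independent of $d$.

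Several ingredients are classical: Newton's method as policy iteration, the Nash–Moser trade of accuracy for derivatives, active subspaces spanned by sampled gradients [12], and the MLP recursion [2]. Theorem 3 uses Talagrand's transport computation [13] and the logarithmic test function of Nash and Moser.

## 2. Proof of Theorem 2(a)

Put $U=(u,Du)$, $j=(u,Du,D^2u)$, $\Psi(t,x)=G(x,j(t,x))$ and $\mathcal H=\partial_t+\frac12\Delta$. Let $P_s=e^{s\Delta/2}$. For $k\le3$ we have $\mathcal HD^ku=-D^k\Psi$ and $\|D^k\Psi\|\le C$. Hence
$$\|D^ku(t,\cdot)-D^kP_su(t+s,\cdot)\|\le Cs\qquad(k\le3).\tag{4}$$

### 2.1 Continuity along Brownian paths

A Brownian increment has length about $\sqrt{sd}$, so Lipschitz continuity does not give the next estimate.

**Lemma 4.** *If $0<\delta\le\min(\frac12,T-t)$, $0\le s\le\delta^5$ and $k\le3$, then*
$$\mathbb E\|D^ku(t+s,x+W_s)-D^ku(t,x)\|^2\le C\delta^2.$$

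*Proof.* Let $\phi(s,\cdot)=P_{\delta-s}u(t+\delta,\cdot)$. By (4), it suffices to prove the estimate for $\phi$. Bessel's inequality for Hermite polynomials, applied to the vector $Du$, gives
$$\|D^{k+1}\phi(s,\cdot)\|_2^2\le k!\,R^2(\delta-s)^{-k}.$$
The process $D^k\phi(s,x+W_s)$ is a martingale. By Itô's isometry, its increment has mean square Hilbert–Schmidt norm at most $Cs\delta^{-3}\le C\delta^2$. ∎

### 2.2 Higher derivatives from noisy gradients

An *$\eta$-oracle on $[t_0,T]$* is a randomized procedure that returns $U(t,x)$ with error at most $\eta\le1$, for every $(t,x)\in[t_0,T]\times\mathbb R^d$. Different calls use independent randomness. After projection onto a ball, we may assume its output has norm at most $2R$. We assume neither unbiasedness nor any regularity in $(t,x)$.

An oracle has *size* $N\ge1$ if each call consists of at most $N$ blocks, each containing at most one evaluation and $Cd^5$ other operations.

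**Lemma 5.** *Let $k\in\{2,3\}$, $t\ge t_0$ and $0<s\le T-t$. With $C\eta^{-10}$ calls to an $\eta$-oracle and as many further blocks, one can compute a symmetric $k$-tensor $S_k$ with*
$$\big(\mathbb E\|S_k-D^ku(t,x)\|^2\big)^{1/2}\le C\big(s+\eta s^{-(k-1)/2}\big).$$
*The map $\xi\mapsto S_k(\xi,\cdot)$ has rank at most $\lceil\eta^{-4}\rceil$.*

*Proof.* Let $Z$ be standard Gaussian, let $V^*=Du(t+s,x+\sqrt sZ)$, and let $V$ be the oracle's estimate of $V^*$. Put $H_2=Z$, $H_3=Z\otimes Z-I$ and $\chi=s^{-(k-1)/2}$. Then
$$S:=D^kP_su(t+s,\cdot)(x)=\chi\,\mathbb E[V^*\otimes H_k].$$
Evaluated on unit vectors, $H_k$ has second moment at most $2$.

Draw $n_1=\lceil\eta^{-4}\rceil$ copies of $V$, and let $Q$ be the orthogonal projection onto their span. Let $\Sigma=\mathbb E[VV^\top]$, and let $\hat\Sigma$ be its empirical version. Since $|V|\le2R$,
$$\mathbb E\|\Sigma-\hat\Sigma\|_2^2\le C\eta^4.$$
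Now fix these samples. If $\xi\in\ker Q$ and $|\xi|\le1$, then $\hat\Sigma\xi=0$. Therefore
$$\mathbb E(V^*\cdot\xi)^2\le2\eta^2+2\|\Sigma-\hat\Sigma\|_2 .$$
By Cauchy–Schwarz, this bounds $S$ when its first argument lies in $\ker Q$. Because $S$ is symmetric, the same bound holds for every argument. Writing $S^Q=S(Q\cdot,\dots,Q\cdot)$, we get
$$\|S-S^Q\|\le2k\chi\big(\eta^2+\|\Sigma-\hat\Sigma\|_2\big)^{1/2}.$$
The right side has $L^2$ norm at most $C\chi\eta$.

Next, average $n_2=\lceil\eta^{-10}\rceil$ fresh copies of $\chi(V\otimes H_k)^Q$. Given $Q$, the mean differs from $S^Q$ by at most $\sqrt2\chi\eta$ in operator norm. The Hilbert–Schmidt variance is at most $C\chi^2n_1^2/n_2\le C\chi^2\eta^2$. Let $S_k$ be the symmetrization of this average, and apply (4). ∎

### 2.3 The Newton step

**Proposition 6.** *There is $\eta_0\in(0,2^{-7}]$, independent of $d$, with the following property. If $\eta\le\eta_0$, an $\eta$-oracle on $[t_0,T]$ of size $N$ yields an $\eta^{8/7}$-oracle on $[t_0,T]$ of size at most $\eta^{-23}N$.*

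*Proof.* Put $\delta=\eta^{7/6}$. We first describe one time step of length $h\le\delta^5$ from a point $(t,x)$ with $\theta:=T-t\ge\delta+h$.

**Step 1: estimating the derivatives.** Call the oracle to get $(\hat y,\hat p)$. Compute $S_2$ by Lemma 5 with $s=\min(\theta,\eta^{2/3})$. If $\theta\ge\eta$, compute $S_3$ with $s=\min(\theta,\eta^{1/2})$; otherwise set $S_3=0$.

Let $\hat v=(\hat y,\hat p,S_2)$, and reset $\hat v$ to $0$ if its norm exceeds $2R$. This cannot increase its distance from $j(t,x)$. Define $\hat w:\mathbb R^d\to\mathcal J$ by
$$\hat w\xi=(\hat p\cdot\xi,\ S_2\xi,\ S_3(\xi,\cdot,\cdot)).$$

Independently, draw $z'=(t+\tau,x')$, where $\tau$ is uniform on $[0,h]$ and $x'=x+W'_\tau$ for a Brownian motion $W'$. Lemmas 4 and 5 give
$$\mathbb E\|\hat v-j(z')\|^2\le Ce_2^2,\qquad \mathbb E\|\hat w-Dj(z')\|^2\le Ce_3^2,\qquad\mathbb E\|\hat w\|^2\le C,\tag{5}$$
where
$$e_2=\max(\eta^{2/3},\eta\theta^{-1/2})\ \le\ e_3=\max(\eta^{1/2},\eta\theta^{-1}).$$

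**Step 2: linearizing the equation and its gradient.** Evaluate $G$ and its derivatives at $(x',\hat v)$, and set
$$c=G_v,\qquad r=G-c\cdot\hat v,\qquad \dot c[\xi]=G_{vx}\xi+G_{vv}\hat w\xi,\qquad \dot r\cdot\xi=G_x\xi-\dot c[\xi]\cdot\hat v .$$
Write $c\cdot(y,p,\Gamma)=c_0y+b\cdot p+\frac12K:\Gamma$. Define $\dot c_0[\xi]$, $\dot b[\xi]$ and $\dot K[\xi]$ from $\dot c[\xi]$ in the same way.

The nuclear norm is dual to the operator norm. Thus $|r|$, $|c_0|$, $|b|$ and $\|K\|_1$ are at most $C$. For unit $\xi$, their dotted counterparts are at most $C(1+\|\hat w\|)$.

Define two vectors in $\mathbb R^{1+d}$ by $\varrho=(r,\dot r)$ and
$$\mathcal M(z)=\big(c\cdot j(z),\ \ \xi\mapsto c\cdot\partial_\xi j(z)+\dot c[\xi]\cdot j(z)\big).$$
At $z'$, expand $\Psi=G(x',j)$ and $\partial_\xi\Psi=G_x(x',j)\xi+G_v(x',j)\partial_\xi j$ around $\hat v$. With $E=j(z')-\hat v$, Taylor's formula gives
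$$|(\Psi,D\Psi)(z')-\varrho-\mathcal M(z')|\le C\|E\|\big(\|E\|+\|Dj(z')-\hat w\|\big).\tag{6}$$
The last term comes from replacing $G_{vv}[E,\partial_\xi j]$ by $G_{vv}[E,\hat w\xi]$. By (5), the right side has expectation at most $Ce_2e_3$.

**Step 3: the transition and its consistency.** Put $\hat a=I+K\ge\lambda I$. Draw $\zeta\sim N(0,h\hat a)$ and set $x^+=x+hb+\zeta$. Define a random linear map on $\mathbb R^{1+d}$ by
$$A(y,p)=(1+hc_0)(y,p)+(0,q),\qquad q\cdot\xi=h\dot c_0[\xi]y+h\dot b[\xi]\cdot p+\tfrac12p\cdot\dot K[\xi]\hat a^{-1}\zeta .$$
We claim that
$$\big|\mathbb E[h\varrho+AU(t+h,x^+)]-U(t,x)\big|\le Che_2e_3.\tag{7}$$

Let $\mathcal G$ be generated by everything drawn before $\zeta$. Realize $x^+$ as $X_h$, where $X_s=x+sb+\sqrt{\hat a}\,W_s$ and $W$ is independent of $\mathcal G$. Since $\|\sqrt{\hat a}-I\|_2\le\|K\|_1$,
$$\mathbb E\big[|X_s-x-W_s|^2\mid\mathcal G\big]\le Ch\qquad(s\le h).\tag{8}$$
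Gaussian integration by parts gives
$$\mathbb E\big[Du(t+h,x^+)\cdot\dot K[\xi]\hat a^{-1}\zeta\mid\mathcal G\big]=h\,\dot K[\xi]:\mathbb E\big[D^2u(t+h,x^+)\mid\mathcal G\big].$$
Together with Itô's formula for $U(t+s,X_s)$, this yields
$$\mathbb E[AU(t+h,x^+)\mid\mathcal G]-U(t,x)=-\int_0^h\mathbb E[(\Psi,D\Psi)(t+s,X_s)\mid\mathcal G]\,ds+h\widetilde{\mathcal M}.$$
Here $\widetilde{\mathcal M}$ is the expression defining $\mathcal M$, with each derivative of $u$ replaced by an average of its values at points $(t+s,X_s)$, $s\le h$. These derivatives have order at most three and are Lipschitz in $x$. Hence (8), Lemma 4, (5) and Cauchy–Schwarz give $\mathbb E|\widetilde{\mathcal M}-\mathcal M(z')|\le C\delta$.

By (8) and the definition of $z'$, the expectation of the integral is $h\,\mathbb E(\Psi,D\Psi)(z')+O(h^{3/2})$. Since $h^{1/2}\le\delta\le e_2e_3$, inequality (6) proves (7).

**Step 4: stability.** Write $A=B+F$, where $F$ is the term containing $\zeta$. Then $B$ is $\mathcal G$-measurable and $\mathbb E[F\mid\mathcal G]=0$. For every fixed $\omega\in\mathbb R^{1+d}$,
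$$\mathbb E\|B\|^2\le1+Ch,\qquad \mathbb E|F^\top\omega|^2\le Ch|\omega|^2,\qquad\mathbb E\|F\|_2^2\le Ch\eta^{-4}.\tag{9}$$
The first bound follows from (5). For $\omega=(\omega_0,\xi)$ we have
$$\mathbb E[|F^\top\omega|^2\mid\mathcal G]\le h\|\dot K[\xi]\|_2^2/(4\lambda),$$
which gives the second. For the third, sum this inequality over an orthonormal basis. In $\dot K=2G_{\Gamma x}+2G_{\Gamma v}\hat w$, the first term is controlled by (F1), and the second has rank at most $C\eta^{-4}$.

**Step 5: the estimator.** If $t\ge T-\delta$, let $Y=(g,Dg)(x+W_{T-t})$. It is bounded and has bias at most $C\delta$ by (4).

Otherwise, divide $[t,T-\delta]$ into $n=\lceil T\delta^{-5}\rceil$ equal steps. Iterate the transition with fresh randomness, obtaining points $x_k$, vectors $\varrho_k$ and matrices $A_k$. Put $\Pi_k=A_0\cdots A_{k-1}$ and
$$Y=\sum_{k<n}h\,\Pi_k\varrho_k+\Pi_n\,(g,Dg)(x_n+W_\delta),$$
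with an independent final increment $W_\delta$.

By (9), $\mathbb E|\Pi_k^\top\omega|^2\le C|\omega|^2$. Telescope $\omega\cdot(\mathbb EY-U(t,x))$ for unit $\omega$, conditioning at each step. Use (7) for the first $n$ steps and (4) for the last. As $e_2e_3$ is nonincreasing in $\theta$,
$$|\mathbb EY-U(t,x)|\le C\delta+C\int_\delta^Te_2e_3\,d\theta\le C\delta+C\int_\delta^{\sqrt\eta}\big(\eta^{5/3}\theta^{-1}+\eta^2\theta^{-3/2}\big)d\theta\le C\delta .$$

For the variance, put $\bar\Pi_k=B_0\cdots B_{k-1}$ and $\Theta_k=\Pi_k-\bar\Pi_k$. Then $\mathbb E\|\bar\Pi_k\|^2\le C$ and
$$\Theta_{k+1}=\Theta_kB_k+(\Theta_k+\bar\Pi_k)F_k.$$
The two summands are orthogonal in $L^2$. Applying the second bound of (9) to each row of $\Theta_k$, and the third bound to $\bar\Pi_kF_k$, we obtain
$$\mathbb E\|\Theta_{k+1}\|_2^2\le(1+Ch)\,\mathbb E\|\Theta_k\|_2^2+Ch\eta^{-4}.$$
Thus $\mathbb E\|\Pi_k\|^2\le C\eta^{-4}$. The second moment of $\varrho_k$, conditional on the earlier steps, is bounded. Hence $\mathbb E|Y|^2\le C\eta^{-4}$.

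The average of $\lceil\eta^{-4}\delta^{-2}\rceil$ copies of $Y$ therefore has error at most $C\eta^{7/6}$. Its size is at most
$$C\eta^{-4}\delta^{-2}\cdot\delta^{-5}\cdot\eta^{-10}N=C\eta^{-133/6}N .$$
Since $7/6>8/7$ and $133/6<23$, a small $\eta_0$ absorbs the constants. ∎

### 2.4 Starting and finishing the iteration

We construct an $\eta_0$-oracle by continuation in time. At $t_0=T$, the pair $(g,Dg)$ is an exact oracle.

Suppose we have an $\eta_0/2$-oracle on $[t_0,T]$. For $t\in[t_0-\tau_0,t_0)$, average $n_0$ independent calls at points $(t_0,x+W_{t_0-t})$. By (4), the error is at most
$$\eta_0/2+C\tau_0+2Rn_0^{-1/2}.$$
This is at most $\eta_0$ for suitable $\tau_0$ and $n_0$ independent of $d$. Proposition 6 restores the accuracy $\eta_0^{8/7}\le\eta_0/2$ on the enlarged interval. After $\lceil T/\tau_0\rceil$ rounds we have an $\eta_0$-oracle on $[0,T]$ of size $C$.

Now put $\eta_{i+1}=\eta_i^{8/7}$, and apply Proposition 6 until the first $n$ with $\eta_n\le\varepsilon$. If $n\ge1$, the final size is at most
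$$C\prod_{i<n}\eta_i^{-23}\le C\eta_{n-1}^{-23\sum_{i\ge0}(7/8)^i}\le C\varepsilon^{-184}.$$
This proves Theorem 2(a). ∎

## 3. Proof of Theorem 2(b)

We use part (a) only at a coarse accuracy $\rho\in(0,1)$. It turns (3) into a fixed-point problem with a very small Lipschitz constant, to which the MLP recursion applies. In this section $|v|$ is the Euclidean norm on $\mathcal J$, so $\|v\|\le|v|$.

**Finite differences.** Use one-dimensional difference formulas, exact for polynomials of degree less than $m$, along the coordinate vectors and their pairwise sums and differences. For $0<r\le1$ they give an operator
$$J_r\phi(x)=\sum_{i=1}^{N}w_i\phi(x+r\xi_i),\qquad w_i\in\mathcal J,$$
with
$$N\le Cd^2,\qquad\sum_i|w_i|\le Cd^2r^{-2},\qquad|J_ru-j|\le Cd\,r^{m-2}.\tag{10}$$

Apply $J_{r_1}$ to the estimates of part (a), with $r_1=c\rho/d^2$ and accuracy $c\rho r_1^2/d^3$ for a small constant $c$. Each coordinate of $j$ is then found to within $\rho/(2d)$ with probability at least $3/4$. Take coordinatewise medians of $C\log(d/(\varepsilon\rho))$ runs, and reset the result to $0$ if its norm $\|\cdot\|$ exceeds $2R$. At any given point, this produces a *coarse estimate* $\hat v$ with
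$$\|\hat v\|\le2R,\qquad\mathbb P(|\hat v-j|>\rho)\le\varepsilon\rho^2.\tag{11}$$
Its cost is at most $C(d/\rho)^{K_0}\log(1/\varepsilon)$, where $K_0$ is an absolute constant.

**An exact representation.** Start at $(t,x)$ and divide $[t,T]$ into $\lceil Td/\rho^2\rceil$ equal steps. At each grid time $t_k$, compute a coarse estimate $\hat v_k$ of $j(t_k,X_{t_k})$. On $[t_k,t_{k+1})$ put $c_s=G_v(X_{t_k},\hat v_k)$, with components $c_{0,s},b_s,K_s$ as in Section 2. Let
$$dX_s=b_s\,ds+\sqrt{I+K_s}\,dW_s,\qquad\Lambda_s=\exp\int_t^sc_{0,s'}\,ds'.$$
This process can be sampled exactly. With $j_s=j(s,X_s)$, Itô's formula gives
$$u(t,x)=\mathbb E\Big[\Lambda_Tg(X_T)+\int_t^T\Lambda_s\big(G(X_s,j_s)-c_s\cdot j_s\big)ds\Big].\tag{12}$$

Draw $\tau$ uniformly in $[t,T]$ and compute a coarse estimate $\hat v$ of $j_\tau$. Let $\pi$ be the Euclidean projection onto the ball of radius $\rho$ around $\hat v$. Define the random function
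$$\Phi(v)=\Lambda_Tg(X_T)+(T-t)\Lambda_\tau\big(G(X_\tau,\pi v)-c_\tau\cdot\pi v\big).$$
Then $|\Phi|\le C$. By (11) and (12), $|\mathbb E\Phi(j_\tau)-u(t,x)|\le C\varepsilon$.

If $\tau\in[t_k,t_{k+1})$, the Lipschitz constant $\kappa$ of $\Phi$ satisfies
$$\kappa\le C\big(\rho+|X_\tau-X_{t_k}|+\|\hat v-\hat v_k\|\big).$$
The function $j$ is $C$-Lipschitz in $x$ and, by the equation, $Cd$-Lipschitz in $t$. Hence $\mathbb E\kappa^2\le C\rho^2$.

Take $r=(\varepsilon/d)^{1/(m-2)}$. By (10),
$$\big|\mathbb E\,\Phi\big(J_ru(\tau,X_\tau)\big)-u(t,x)\big|\le C\varepsilon.\tag{13}$$
Choose an integer $M\ge64$ with $4NM\le(M/16)^{1+\beta/4}$ and $M\le Cd^C$. Put $q=M^{-1/2}$. Finally, take $\rho=cqr^2/d^2$, with $c$ so small that
$$(\mathbb E\kappa^2)^{1/2}\sum_i|w_i|\le q.\tag{14}$$

**The recursion.** Set $\hat u_0=0$. Given a sample of $(\Phi,\tau,X_\tau)$, let $J^l$ be the result of applying $J_r$ at $(\tau,X_\tau)$ to independent runs of $\hat u_l$. Let $\operatorname{Av}_k$ denote the average of $k$ independent copies. Define
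$$\hat u_n(t,x)=\operatorname{Av}_{M^n}[\Phi(0)]+\sum_{l=1}^{n-1}\operatorname{Av}_{M^{n-l}}\big[\Phi(J^l)-\Phi(J^{l-1})\big].$$
Its mean is $\mathbb E\Phi(J^{n-1})$.

Let $E_n$ be the supremum over $(t,x)$ of the error of $\hat u_n$. Conditioning on $(\Phi,\tau,X_\tau)$ and using (14), we see that $\Phi(J^l)-\Phi(J_ru(\tau,X_\tau))$ has $L^2$ norm at most $qE_l$. Adding the bias from (13) and the standard deviations gives
$$E_n\le C_1\varepsilon+C_1q^n+3\sum_{l<n}q^{n-l}E_l,\qquad E_0\le C_1 .$$
Since $q\le1/8$, induction yields $E_n\le2C_1\varepsilon+C_1(4q)^n$. Let $n$ be minimal with $(4q)^n\le\varepsilon$.

**Cost.** One sample, excluding its recursive calls, costs at most $B=C(d/\rho)^{K_1}\log(1/\varepsilon)$, where $K_1$ is absolute. If $m\ge2+8K_1/\beta$, then $B\le Cd^C\varepsilon^{-\beta/2}$. The cost $\mathcal C_n$ of $\hat u_n$ satisfies $\mathcal C_0=0$ and
$$\mathcal C_n\le M^nB+\sum_{l=1}^{n-1}M^{n-l}\big(B+N\mathcal C_l+N\mathcal C_{l-1}\big).$$
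Induction gives $\mathcal C_n\le B(4NM)^n$. By the choice of $M$ and $n$,
$$\mathcal C_n\le4NMB\,\varepsilon^{-2-\beta/2}\le Cd^C\varepsilon^{-2-\beta}.$$
Replacing $\varepsilon$ by $\varepsilon/(3C_1)$ completes the proof. ∎

## 4. Proof of Theorem 3

For each fixed $d$, equation (1) has a unique smooth solution that is bounded together with all its derivatives. This follows from [14, Chapter V, Theorem 8.1] and Schauder estimates. We use these dimension-dependent bounds only to justify computations. We may assume $\lambda\le1/2$.

Write $a=a(x,u(t,x))$ and $f(x,u,Du)=f_0+b\cdot Du$, where
$$f_0=f(x,u,0),\qquad b=\int_0^1f_p(x,u,\theta Du)\,d\theta .$$
Let $X$ solve $dX=b\,ds+\sqrt a\,dW$. Then $u(s,X_s)+\int f_0\,ds$ is a martingale. Gronwall's lemma gives $|u|\le C$. Hence $|f_0|\le C$ and $|b|\le C(1+|Du|)$. Itô's isometry gives, from every starting point,
$$\mathbb E\int\big(|Du|^2+|b|^2\big)(s,X_s)\,ds\le C.\tag{15}$$

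Below we shift the starting time to $0$; all estimates are uniform in that time. If $X_0=x$, then (15) and $\|\sqrt a-I\|_2\le L$ imply
$$\mathbb E|X_s-x-W_s|^2\le Cs.\tag{16}$$

In Steps 1–3, fix $x$ and $0<r\le1$, with $2r^2$ at most the remaining time. Put
$$I_r=[r^2,2r^2],\qquad Z_s=x+W_s,\qquad\gamma_s=N(x,sI).$$
The aim is to show that two diffusions started at distance $r$ have overlapping laws at time $2r^2$.

### Step 1: an entropy bound

*If $|X_0-x|\le r$ and $\rho_s$ is the law of $X_s$, then the relative entropy satisfies*
$$\int_{I_r}H(\rho_s\mid\gamma_s)\,ds\le Cr^2.\tag{17}$$

Let $w(s)$ be the squared $2$-Wasserstein distance between $\rho_s$ and $\gamma_s$. It is continuous, and $w\le Cr^2$ on $I_r$ by (16).

Fix $s\in I_r$. The density of $\rho_s$ is smooth and has two-sided Gaussian bounds, with constants depending on $d$. The Brenier map between two smooth positive densities on $\mathbb R^d$ is a smooth diffeomorphism [15]. Denote the map from $\rho_s$ to $\gamma_s$ by $D\varphi$, with $\varphi$ convex. Its inverse is $D\varphi^*$.

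Both maps grow at most linearly. Indeed, monotonicity gives $|D\varphi|\ge|D\varphi(z)|/2$ on a unit ball centred at distance $2$ from $z$. Compare the Gaussian lower bound for the mass of this ball with the Gaussian tail of the target. The same argument applies to $D\varphi^*$. Linear growth and convexity justify the uses of Itô's formula and integration by parts below.

Put $M=D^2\varphi(X_s)$. The change of variables formula and Gaussian integration by parts, as in [13], give
$$H(\rho_s\mid\gamma_s)=\frac{w(s)}{2s}+\mathbb E\big[\operatorname{tr}(M^{-1}-I)+\log\det M\big]\le C+\mathbb E\operatorname{tr}(M+M^{-1}-2I).\tag{18}$$

Kantorovich duality gives
$$w(s')\ge\mathbb E\big[|X_{s'}|^2-2\varphi(X_{s'})+|Z_{s'}|^2-2\varphi^*(Z_{s'})\big],$$
with equality at $s'=s$. Apply Itô's formula on $[s',s]$ and let $s'\uparrow s$, using Fatou's lemma for the nonnegative Hessian terms. The upper left Dini derivative of $w$ then satisfies
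$$D^-w(s)\le-\mathbb E\big[a:M+\operatorname{tr}M^{-1}-\operatorname{tr}a-d\big]+2\sqrt{w(s)}\,\big(\mathbb E|b(s,X_s)|^2\big)^{1/2}.$$

Write $a=\lambda I+(1-\lambda)\tilde a$, with $\tilde a\ge0$. Expanding $\|M^{1/2}\tilde a^{1/2}-M^{-1/2}\|_2^2\ge0$ shows that $\tilde a:M+\operatorname{tr}M^{-1}\ge2\operatorname{tr}\tilde a^{1/2}$. Therefore
$$a:M+\operatorname{tr}M^{-1}-\operatorname{tr}a-d\ \ge\ \lambda\operatorname{tr}(M+M^{-1}-2I)-\|\tilde a^{1/2}-I\|_2^2 .$$
The last squared norm is at most $4L^2$. With (18), we obtain
$$D^-w(s)\le-\lambda H(\rho_s\mid\gamma_s)+C+Cr\big(\mathbb E|b(s,X_s)|^2\big)^{1/2}.$$
Subtracting from $w$ the integral of the last two terms leaves a nonincreasing function, so this inequality can be integrated over $I_r$. Now (15) and $0\le w\le Cr^2$ give (17).

### Step 2: an energy bound under the Gaussian measure

For a Lipschitz symmetric matrix field $K$, put
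$$D^*K(z)=K(z)(z-x)/s-\operatorname{div}K(z).$$
Write $\mathbb E_s$ for integration against $\gamma_s$. Gaussian integration by parts gives the standard relations
$$\mathbb E_s[K:D^2\phi]=\mathbb E_s[D^*K\cdot D\phi],\qquad\mathbb E_s|D^*K|^2\le\mathbb E_s\Big[\frac{\|K\|_2^2}{s}+\sum_i\|\partial_iK\|_2^2\Big].\tag{19}$$
Take $K=a(z,u(s,z))-I$. We claim that
$$\int_{I_r}\mathbb E_s\big[|Du|^2+|b|^2+|D^*K|^2\big]\,ds\le C.\tag{20}$$

Let $\phi=e^{\Lambda u}$, where $\Lambda\ge1$ will be chosen below. Cover the range of $u$ by at most $C\Lambda$ disjoint intervals $O_i$ of length $1/\Lambda$. Let $u^{(i)}$ be $u$ truncated to $\overline{O_i}$, and put $K_i=a(z,u^{(i)})-I$.

Almost everywhere on $\{u\in O_i\}$ we have $D^*K=D^*K_i$, and almost everywhere outside this set $Du^{(i)}=0$. Applying (19) and (Q1) to $K_i$ gives
$$\mathbb E_s\big[|D^*K|^21_{u\in O_i}\big]\le C/s+2L^2\,\mathbb E_s\big[|Du|^21_{u\in O_i}\big].$$
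On each of these sets, $\phi$ varies by at most a factor $e$. Summing over $i$,
$$\mathbb E_s[\phi|D^*K|^2]\le C_\Lambda/s+2eL^2\,\mathbb E_s[\phi|Du|^2].$$
The last coefficient does not depend on $\Lambda$. Equation (1), relation (19) and $|f|\le C(1+|Du|^2)$ now yield
$$\frac d{ds}\mathbb E_s\phi=\Lambda\,\mathbb E_s\Big[\phi\Big(\frac\Lambda2aDu\cdot Du-f-\frac12D^*K\cdot Du\Big)\Big]\ge\Lambda\Big(\frac{\lambda\Lambda}2-C\Big)\mathbb E_s[\phi|Du|^2]-\frac{C_\Lambda}s,$$
with $C$ independent of $\Lambda$. Fix $\Lambda$ large and integrate over $I_r$. Since $u$ is bounded, this controls the first term of (20). The other two follow from the bound on $b$ and from (19).

### Step 3: overlap of the laws

*There is $\kappa\in(0,1/12)$, independent of $d$, with the following property. If $X$ and $X'$ start at $x$ and $x'$, where $|x-x'|\le r$, then their laws at time $2r^2$ have total variation distance at most $1-\kappa$.*

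Suppose this fails for a given $\kappa<1/12$. Then the backward equation
$$\partial_sv+\tfrac12a:D^2v+b\cdot Dv=0$$
has a smooth solution on $[0,2r^2]$, with bounded derivatives, such that $0\le v\le1$, $v(0,x)>1-\kappa$ and $v(0,x')<\kappa$. Markov's inequality gives, for every $s\in I_r$,
$$\mathbb P\big(v(s,X_s)\ge\tfrac12\big)\ge\tfrac12,\qquad\mathbb P\big(v(s,X'_s)\le2\kappa\big)\ge\tfrac12 .$$

By (17), both laws have entropy at most $C$ on a subset of $I_r$ of measure at least $r^2/2$. Recall that
$$\rho(E)\log\frac1{\gamma(E)}\le H(\rho\mid\gamma)+\log2$$
for every measurable set $E$. At those times, therefore, both $\{v\ge\frac12\}$ and $\{v\le2\kappa\}$ have $\gamma_s$-measure at least some $c>0$, independent of $d$ and $\kappa$.

Let $\psi=\log(v+\kappa)$. At the same times, its variance under $\gamma_s$ is at least $c^2\log^2(1/(6\kappa))$. The Gaussian Poincaré inequality gives
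$$\int_{I_r}\mathbb E_s|D\psi|^2\,ds\ge\frac{c^2}4\log^2\frac1{6\kappa}.$$
On the other hand, (19) gives
$$\frac d{ds}\mathbb E_s\psi=-\mathbb E_s\Big[\tfrac12aD\psi\cdot D\psi+\big(b+\tfrac12D^*K\big)\cdot D\psi\Big]\le-\frac\lambda4\mathbb E_s|D\psi|^2+C\,\mathbb E_s\big[|b|^2+|D^*K|^2\big].$$
By (20), the same integral is at most $C+C\log(2/\kappa)$. The two bounds are incompatible for small $\kappa$.

### Step 4: Hölder continuity

Let $r=|x-x'|$, and suppose Step 3 applies. Write the two laws at time $s=2r^2$ as
$$\rho=\kappa\pi+(1-\kappa)\nu,\qquad\rho'=\kappa\pi+(1-\kappa)\nu',$$
with probability measures $\pi,\nu,\nu'$.

Reweight the law of $(X_s,Z_s)$ by $(d\nu/d\rho)(X_s)\le2$. By (16), this couples $\nu$, at mean distance at most $Cr$, to a probability measure $\tilde\gamma\le2\gamma_s$. Talagrand's inequality [13] bounds the squared Wasserstein distance from $\tilde\gamma$ to $\gamma_s$ by $2sH(\tilde\gamma\mid\gamma_s)\le2s\log2$. The same argument applies to $\nu'$. Hence $\nu$ and $\nu'$ can be coupled at mean distance at most $C_1r$.

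Choose $\alpha\in(0,1)$ with $(1-\kappa)C_1^\alpha\le1-\kappa/2$. Let $N<\infty$ be the supremum over all times of the $\alpha$-Hölder seminorm of $u$ in space. The martingale property gives
$$|u(0,x)-u(0,x')|\le(1-\kappa)N(C_1r)^\alpha+Cr^2 .$$
If $r\le1$ but the remaining time is less than $2r^2$, then (16) and (Q3) bound the difference by $Cr$. If $r>1$, it is at most $C$. Thus $N\le(1-\kappa/2)N+C$, and so $N\le C$.

### Step 5: the gradient bound

Let $s\le1$. By inf-convolution, $u(s,\cdot)$ is within $Ns^{\alpha/2}$ of a function with Lipschitz constant $Ns^{(\alpha-1)/2}$. The Gaussian Poincaré inequality and (16) give $\operatorname{Var}u(s,X_s)\le Cs^\alpha$. Put $P=1+|Du|^2$. Itô's isometry then gives, from every starting point,
$$\mathbb E\int_0^sP(s',X_{s'})\,ds'\le Cs^\alpha.\tag{21}$$

Let $\mathcal L=\partial_t+\frac12a:D^2+b\cdot D$ and $u_i=\partial_iu$. Differentiating (1),
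$$\mathcal Lu_i=-\tfrac12(a_{x_i}+a_yu_i):D^2u-f_{x_i}-f_yu_i-(f_p-b)\cdot Du_i .$$
Multiply by $2u_i$ and sum. By (Q1) and (Q2),
$$\mathcal LP\ge\lambda\|D^2u\|_2^2-CP\|D^2u\|_2-CP^2\ge-C_2P^2 .$$
Hence $P(s,X_s)\exp(C_2\int_0^sP\,ds')$ is a submartingale.

By (21), there is $s_0>0$, independent of $d$, such that $C_2\mathbb E\int P\,ds\le1/2$ over every time interval of length at most $s_0$, from every starting point. Expanding the exponential and using the Markov property (Khas'minskii's lemma) gives $\mathbb E\exp(C_2\int P\,ds)\le2$ over such intervals. Returning to the original time variable,
$$\sup_xP(t,x)\le2\sup_xP\big(\min(t+s_0,T),x\big).$$
Iteration gives $|Du|\le C$ on $[0,T]\times\mathbb R^d$.

### Step 6: higher derivatives

The map $x\mapsto\sqrt{a(x,u(t,x))}$ is now $C$-Lipschitz in Hilbert–Schmidt norm. Let $Q_{t,s}$ be the transition operators of $\frac12a:D^2$. The derivative $\xi_s$ of the corresponding flow in a direction $\xi$ satisfies $\mathbb E|\xi_s|^2\le e^{C(s-t)}|\xi|^2$. The chain rule and the Bismut–Elworthy–Li formula,
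$$\partial_\xi Q_{t,s}\phi=\mathbb E[D\phi(X_s)\cdot\xi_s]=\frac1{s-t}\,\mathbb E\Big[\phi(X_s)\int_t^sa^{-1/2}\xi_{s'}\cdot dW_{s'}\Big],$$
therefore give gradient bounds independent of $d$. Here $X$ is the driftless diffusion.

Let $M_k(t)=\sup_x\|D^ku(t,x)\|$. A derivative $q$ of $u$ of order $k$ along unit vectors solves
$$\partial_tq+\tfrac12a:D^2q+S=0,$$
where $S$ collects the remaining terms of the chain rule. Duhamel's formula gives
$$M_{k+1}(t)\le e^{C(T-t)}M_{k+1}(T)+C\int_t^T(s-t)^{-1/2}\sup|S(s,\cdot)|\,ds,\tag{22}$$
where the supremum also runs over the directions.

For $1\le k<m$, the source $S$ involves derivatives of $u$ of order at most $k+1$, and is affine in those of order $k+1$. If $M_0,\dots,M_k\le C$, then (Q1), (Q2) and $|A:B|\le\|A\|_1\|B\|$ give $|S|\le C(1+M_{k+1})$. The singular Gronwall lemma yields $M_{k+1}\le C$. Induction proves Theorem 3. ∎

## 5. Proof of Theorem 1 and consequences

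**Proof of Theorem 1.** Equation (1) is (3) with
$$G(x,y,p,\Gamma)=\tfrac12(a(x,y)-I):\Gamma+f(x,y,p).$$
Theorem 3 gives (F2). Conditions (Q1) and (Q2) give (F1), with a constant depending only on $L$ and $R$. Apply Theorem 2. ∎

**Corollary 7 (paths of the coupled system).** *Suppose the data associated with (2) lie in $\mathcal Q_5(\lambda,L)$. Suppose also that $|\mu(x,0,0)|\le L$, that $\mu$ is $L$-Lipschitz, and that $\sigma$ is $L$-Lipschitz in Hilbert–Schmidt norm. Then, at cost $Cd^6\varepsilon^{-186}$, one can simulate variables on a time grid of mesh at most $\varepsilon^2/d$ such that*
$$\max_k\mathbb E\big[|\hat X_k-X_{t_k}|^2+|\hat Y_k-Y_{t_k}|^2+|\hat Z_k-Z_{t_k}|^2\big]\le C\varepsilon^2 .$$

*Proof.* At $(t_k,\hat X_k)$, compute a bounded estimate $(\hat Y_k,\hat p_k)$ of $(u,Du)$ by Theorem 1(a). Put $\hat Z_k=\sigma(\hat X_k,\hat Y_k)^\top\hat p_k$ and take an Euler step of length $h\le\varepsilon^2/d$.

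By Theorem 3 and the equation, the decoupled coefficients are $C$-Lipschitz in $x$ and $Cd$-Lipschitz in $t$. Also $\mathbb E|X_s-X_{t_k}|^2\le Cdh$ within a step. The estimates of $(u,Du)$ perturb the coefficients by at most $C\varepsilon$ in $L^2$. Itô's isometry and Gronwall's lemma bound the mean square error of $\hat X_k$ by $C(\varepsilon^2+dh+d^2h^2)\le C\varepsilon^2$. The bounds for $\hat Y_k$ and $\hat Z_k$ follow by Lipschitz continuity. ∎

**Optimality of the exponent.** Take $a=I$ and $f=0$. Then $u(0,0)$ is a Gaussian integral of $g$. Bakhvalov's lower bound (see [16]) says that randomized integration over a $C^m$ ball in fixed dimension $d$ needs at least $c\,\varepsilon^{-2d/(d+2m)}$ evaluations. Its proof uses disjoint smooth bumps, so it also covers evaluations of derivatives. Since $d$ is arbitrary, no bound $C(d)\varepsilon^{-\gamma}$ with $\gamma<2$ holds on $\mathcal Q_m$, for any $m$.

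**Hypothesis (F2) for short times.** Suppose $G$ is smooth and satisfies (F1), with derivatives up to order $m$ bounded by $L$. Suppose $\|D^kg\|\le R/2$ for $k\le m$. Let $u$ be a smooth solution of (3) whose derivatives have bounds that may depend on $d$, and let $T\le1$.

As long as $M_0,\dots,M_m\le R$ on $[t,T]$, inequality (22) holds for $0\le k<m$, with $a=I+2G_\Gamma(x,j)$ and $|S|\le C$. Also $M_0(t)\le R/2+L(T-t)$. A continuity argument then gives (F2) whenever $T\le T_0(m,\lambda,L,R)$, with $T_0$ independent of $d$. Whether convexity of $G$ gives (F2) on every horizon is not settled here.

## References

1. F. Delarue, S. Menozzi, A forward–backward stochastic algorithm for quasi-linear PDEs, *Ann. Appl. Probab.* 16 (2006).
2. M. Hutzenthaler, A. Jentzen, T. Kruse, T. A. Nguyen, P. von Wurstemberger, Overcoming the curse of dimensionality in the numerical approximation of semilinear parabolic partial differential equations, arXiv:1807.01212.
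3. M. Hutzenthaler, A. Jentzen, T. Kruse, Overcoming the curse of dimensionality in the numerical approximation of parabolic partial differential equations with gradient-dependent nonlinearities, arXiv:1912.02571.
4. A. Neufeld, T. A. Nguyen, S. Wu, Multilevel Picard approximations overcome the curse of dimensionality in the numerical approximation of general semilinear PDEs with gradient-dependent nonlinearities, arXiv:2311.11579.
5. M. Hutzenthaler, T. A. Nguyen, Full history recursive multilevel Picard approximations suffer from the curse of dimensionality for the Hamilton–Jacobi–Bellman equation of a stochastic control problem, arXiv:2506.23969.
6. C. Bender, J. Zhang, Time discretization and Markovian iteration for coupled FBSDEs, *Ann. Appl. Probab.* 18 (2008).
7. J. Han, J. Long, Convergence of the deep BSDE method for coupled FBSDEs, arXiv:1811.01165.
8. X. Cheng, Y. Li, W. Xiong, Deep truncated FBSDE method for high-dimensional nonlinear PDEs and fully coupled FBSDEs, arXiv:2609.39616.
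9. A. Fahim, N. Touzi, X. Warin, A probabilistic numerical method for fully nonlinear parabolic PDEs, *Ann. Appl. Probab.* 21 (2011).
10. Z. Zhao, J. Long, Deep stochastic residual methods for fully nonlinear parabolic equations, arXiv:2607.16730.
11. J. Y. Nguwi, G. Penent, N. Privault, A fully nonlinear Feynman–Kac formula with derivatives of arbitrary orders, arXiv:2201.03882.
12. P. Constantine, E. Dow, Q. Wang, Active subspace methods in theory and practice: applications to kriging surfaces, *SIAM J. Sci. Comput.* 36 (2014).
13. M. Talagrand, Transportation cost for Gaussian and other product measures, *Geom. Funct. Anal.* 6 (1996).
14. O. A. Ladyženskaja, V. A. Solonnikov, N. N. Ural'ceva, *Linear and Quasi-linear Equations of Parabolic Type*, AMS, 1968.
15. D. Cordero-Erausquin, A. Figalli, Regularity of monotone transport maps between unbounded domains, *Discrete Contin. Dyn. Syst.* 39 (2019).
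16. E. Novak, *Deterministic and Stochastic Error Bounds in Numerical Analysis*, Lecture Notes in Mathematics 1349, Springer, 1988.
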